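\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{defi}{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Rational integrals of geodesic flows on closed surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first integrals of geodesic flows on closed surfaces that are rational in the momenta. We construct smooth metrics on the sphere that have a rational integral, a quotient of two quadratic forms, and no polynomial integral of any degree. For non-flat analytic metrics on the torus we prove rigidity: a rational integral whose Hessian is nonzero at every critical point is a rational function of a polynomial integral. The assumption on the Hessian holds for all Bott integrals and for all integrals of degree at most two.
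\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed oriented Riemannian surface and let $X$ be the geodesic vector field on the unit cotangent bundle $SM$. Our subject is the equation
\begin{equation}\label{XF}
XF=0
\end{equation}
for functions that depend rationally on the momentum $p$.

\begin{defi}
A rational integral of degree at most $m$ is a nonconstant solution $F=A/B$ of \eqref{XF}, where $A,B$ are real homogeneous polynomials of degree $m$ in $p$. A polynomial integral is a nonconstant solution of \eqref{XF} on $SM$ that is polynomial in $p$. The coefficients are assumed smooth if $g$ is smooth, and real analytic if $g$ is real analytic.
\end{defi}

A quotient of forms of different degrees can be brought to this form by squaring it and multiplying by a power of the energy.

Rational integrals were studied locally by Darboux \cite{Da}. Kozlov \cite{Ko2} used the Cauchy--Kovalevskaya theorem to show that locally they occur in all degrees. Explicit local examples were found by Agapov--Shubin \cite{AS}, and the fractional linear case was analyzed by Agafonov--Alves \cite{AA}. These results leave open the global problem: does some closed surface carry a metric that has a rational integral but no polynomial one? Analytic integrals do not exist in genus two or more \cite{Ko1}, so the cases of interest are the sphere and the torus.

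Our first result answers this question affirmatively. To our knowledge it gives the first such examples.

\begin{theorem}\label{Tsphere}
There are smooth metrics on $S^2$ that have a rational integral $A/B$, with $A,B$ quadratic and $B$ positive definite, and that have no polynomial integral.
\end{theorem}

Most of the paper concerns the torus, where the answer goes the other way. We will see in Lemma~\ref{Lindet} that a rational integral on an analytic torus is always an analytic map $SM\to\RP^1$. It therefore makes sense to speak of its critical points.

\begin{theorem}\label{Ttorus}
Let $g$ be a real analytic metric on the two-torus that is not flat, and let $F$ be a rational integral of any degree. Assume that
\begin{equation}\label{Hess}
\text{the Hessian of $F$ is not the zero form at any critical point in $SM$.}
\end{equation}
Then there are a polynomial integral $\Theta$ and a rational function $R$ of one variable, with constant real coefficients, such that $F=R(\Theta)$ on $SM$.
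\end{theorem}

\begin{remark}
Condition \eqref{Hess} asks only for rank at least one. It holds for every Bott integral, including those with critical tori or Klein bottles, and it also allows degenerate critical closed geodesics.
\end{remark}

In low degree no assumption is needed.

\begin{coro}\label{Clow}
A real analytic metric on the two-torus with a rational integral of degree at most two has a polynomial integral of degree at most two. If it has a fractional linear integral, it is flat.
\end{coro}

The closest earlier work concerns polynomial integrals. On the sphere, Kiyohara \cite{Ki} constructed smooth Zoll metrics with polynomial integrals of arbitrarily high degree. Our examples are also Zoll. They come from the correspondence of LeBrun--Mason \cite{LM1,LM2}, which does the analytic work in Theorem~\ref{Tsphere}. On the torus, Bialy--Mironov \cite{BM1,BM2} showed that the critical values of a polynomial integral on the complexified fibers are Riemann invariants, and that the non-real ones are constant. Lemma~\ref{Lfold} below contains a version of this for rational integrals. The complex structure that we put on the unit disk bundle is the twistor structure used in \cite{LM1} and by Bohr--Paternain \cite{BP}.

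Theorem~\ref{Ttorus} does not say which degrees of polynomial integrals occur on the torus, a problem posed in \cite{BKF}, and its proof needs no information about that problem. It shows that, under \eqref{Hess}, passing from polynomial to rational integrals produces no new metrics.

The proof is modeled on the spectral theory of periodic Schr\"odinger operators. The value of $F$ serves as a spectral parameter. Its non-real level sets are complex invariant tori, whose periods play the role of the quasimomentum. Resonance zones are the gaps, and the fiberwise critical values of $F$ move in them like the Dirichlet eigenvalues in Dubrovin's equations \cite{Du}. As with the comb maps of Marchenko--Ostrovskii \cite{MO}, the periods are univalent. Each gap then gives a Schwarz reflection. We show that these reflections are globally defined, and we build $\Theta$ from the conformal map of a fundamental domain.

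Two questions are not settled here. We have not been able to remove \eqref{Hess} in degree three and higher; it enters the proof only through Lemma~\ref{Lest}. Also, the metrics of Theorem~\ref{Tsphere} are constructed with a cutoff function, and we do not obtain analytic examples.

Section~\ref{S2} introduces the complex invariant tori. Section~\ref{S3} describes their limits at real values of $F$, and Section~\ref{S4} establishes the reflection symmetry. Theorem~\ref{Ttorus} and Corollary~\ref{Clow} are proved in Section~\ref{S5}, and Theorem~\ref{Tsphere} in Section~\ref{S6}.

\section{Complex Invariant Tori and Their Periods}\label{S2}

In this section we continue $F$ to complex momenta and show that its non-real level sets are unions of graphs over $M$. Through Section~\ref{S5}, we take $M=\C/\Gamma$ with a real analytic metric $g=e^{2\varphi}|dz|^2$, and $F$ is a rational integral. When working near one value in $\RP^1$, we make it finite by an orientation preserving real M\"obius transformation.

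The unit covector of angle $\theta$ is
\[
p=\tfrac12e^{\varphi}(\zeta^{-1}dz+\zeta\,d\bar z),\qquad \zeta=e^{i\theta}.
\]
We regard $p$ as a one-form on $M\times\C^*$ and put $\Omega=dp$.

\begin{lemma}\label{Lindet}
$F$ is a real analytic map $SM\to\RP^1$.
\end{lemma}

\begin{proof}
In a flow box, $F$ is a meromorphic function of two transversal variables. Its points of indeterminacy are isolated in each transversal, so they form finitely many closed geodesics. Suppose there is one, and let $h$ be its complexified return map. Then $h$ preserves $F$ and the area form $\Omega$.

Resolve $F$ by successively blowing up its points of indeterminacy. The map $h$ lifts to the resolution. On some exceptional curve $F$ is nonconstant, so a power of $h$ fixes this curve pointwise. Near a general point of it, choose coordinates $(F,u)$ in which the curve is $u=0$. Write $\Omega=dF\wedge d\psi$, where $\psi$ is $u^k$ times a unit and $k\ge1$. Our power of $h$ preserves both $F$ and $\psi$, so it has finite order.

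Thus all nearby geodesics are closed, with a common period $T$ by the first variation formula. By analyticity every geodesic has period $T$. This is impossible, since the shortest curve in a primitive homotopy class can be arbitrarily long.
\end{proof}

On functions holomorphic in $\zeta$, the field $e^\varphi\zeta X$ acts as
\[
\Xi=\zeta^2\partial_z+\partial_{\bar z}+\zeta(\varphi_{\bar z}-\zeta^2\varphi_z)\partial_\zeta .
\]
The commuting fields $\Xi$ and $\partial_{\bar\zeta}$ span the $(0,1)$ vectors of a complex structure on $Z=M\times\D$. The fibers $\{q\}\times\D$ and the zero section $M_0$ are complex curves. The closed form $\Omega$ annihilates both fields, so it is a nowhere vanishing holomorphic two-form on $Z\setminus M_0$.

The group $H_2(Z)$ is generated by $M_0$, and $M_0\cdot M_0=0$. By positivity of intersections, \emph{distinct irreducible compact complex curves in $Z$ are disjoint}. Let $\cB$ be the set of these curves.

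\begin{lemma}\label{Lext}
$F$ extends to a real analytic map $M\times\CP^1\to\CP^1$ that is holomorphic on $Z$ and constant on each curve in $\cB$.
\end{lemma}

\begin{proof}
Extend $A/B$ rationally in $\zeta$. Then $\Xi F=\partial_{\bar\zeta}F=0$. In holomorphic coordinates $u$ we have $F=a(u,\bar u)/b(u,\bar u)$ with analytic $a,b$, and $a(u,v)/b(u,v)$ does not depend on $v$. So $F$ is meromorphic on $Z$.

By Lemma~\ref{Lindet}, $F$ is an analytic map near $SM$, and it is real on $SM$. Hence the zero divisor of $F-\lambda$ in $Z$ is compact for non-real $\lambda$. These divisors are pairwise disjoint, so $F$ has no points of indeterminacy. A curve in $\cB$ on which $F$ were nonconstant would meet one of them properly, which is also impossible. Finally, the identity $F(q,1/\bar\zeta)=\overline{F(q,\zeta)}$ covers $|\zeta|>1$.
\end{proof}

In particular, the rational functions $F_q=F(q,\cdot)$ all have the same positive degree. Let $\Sigma$ consist of $F(M_0)$ and the values of $F$ on the compact analytic set $\{dF=0\}$. This set is finite.

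A \emph{sheet} is a continuous map $s:M\to\overline\D$ such that $F(q,s(q))$ is a constant, called its value. We identify a sheet with its graph. Two elementary facts will be used repeatedly.
\begin{enumerate}[(i)]
\item The sheets form an equicontinuous family. Indeed, the unordered set of roots of $F_q=\lambda$ is uniformly continuous in $(q,\lambda)$ and has bounded size.
\item Each value belongs to finitely many sheets, and these are subanalytic. Indeed, the level set is a finite covering over a dense open subanalytic subset of $M$, which has finitely many components.
\end{enumerate}

For a continuous $s:M\to\overline\D\setminus\{0\}$, write $p_s=s^*p$. If $p_s$ is closed, put
\[
P(s)=[p_s]\in H^1(M,\C),\qquad Y(s)=\Im P(s),
\]
and let $P_e(s)$ be the period on a class $0\ne e\in H_1(M,\mathbb Z)$. Since
\[
p_{s_1}-p_{s_2}=\tfrac12e^\varphi\,\frac{s_2-s_1}{s_1s_2}\,(dz-s_1s_2\,d\bar z),
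\]
the difference $\Delta=P(s_1)-P(s_2)$ satisfies
\begin{equation}\label{area}
\int_M\Re\Delta\wedge\Im\Delta=\frac14\int_M\frac{|s_1-s_2|^2}{|s_1s_2|^2}\,\bigl(1-|s_1s_2|^2\bigr)\,dA ,
\end{equation}
where $dA$ is the area form of $g$. The left side vanishes if $\Im\Delta=0$ or if $\Delta(e)=0$. Call $\{|s|<1\}$ the \emph{complex part} of $s$ and $\{|s|=1\}$ its \emph{real part}. We obtain the following univalence principle.
\begin{equation}\label{univ}
\parbox{0.82\textwidth}{If $Y(s_1)=Y(s_2)$, or if $P_e(s_1)=P_e(s_2)$ for some $e$, then $s_1$ and $s_2$ have the same complex part and agree on it. In particular, $Y(s_1)=Y(s_2)$.}
\end{equation}
Similarly, $\Re p_s\wedge\Im p_s=\frac14(|s|^{-2}-|s|^2)\,dA$. So $Y(s)=0$ exactly when the complex part is empty.

\begin{prop}\label{PB}
Every curve in $\cB$ is a sheet. The set $\cB$ is a Riemann surface for which evaluation at any $q\in M$ is a conformal embedding in $\D$. The maps $Y$ and $P_e$ are injective and open on $\cB$. The function $P_e$ is holomorphic except for a simple pole at $M_0$, and $Y(M_0)=\infty$.
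\end{prop}

\begin{proof}
First let $C\in\cB$ have value outside $\Sigma$. Then $C$ is smooth and carries the nowhere vanishing holomorphic form $\Omega/dF$, so it is a torus. The form $dz-\zeta^2d\bar z$ has type $(1,0)$. In a holomorphic coordinate $u$ on $C$, the projection to $M$ therefore solves the Beltrami equation $z_{\bar u}=\zeta^2\overline{z_u}$. By Sto\"ilow's theorem it is a branched covering, and by the Riemann--Hurwitz formula it is unbranched.

Suppose it has a nontrivial deck translation $\sigma$. Then $\zeta$ and $\zeta\circ\sigma$ are everywhere distinct on the covering torus and have equal periods. This contradicts \eqref{area} on that torus. So $C$ is a graph.

Now let $C\in\cB$ be arbitrary, with value $\lambda$. Write the divisor of $F-\lambda$ near $C$ as $kC+D$. Then $D\cdot C=-k\,C\cdot C=0$, so $C$ is a connected component of its level set. Nearby level sets therefore have compact components that fill a punctured neighborhood of $C$, and these are graphs. They lie in a neighborhood that retracts onto $C$, so $[C]=[M_0]$. Hence $C$ meets each fiber once and transversally.

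It follows that evaluation at $q$ is injective and has open image. The transition maps between different fibers are continuous and preserve $F$, so they are holomorphic. Let $w$ be a coordinate on $\cB$ at $M_0$, so that $s=a(q)w+O(w^2)$ with $a$ nowhere zero. Then $wp_s\to\frac12e^\varphi a^{-1}dz$. This limit is closed, so
\begin{equation}\label{lead}
e^\varphi/a\ \text{ is a nonzero constant.}
\end{equation}
This gives the behavior at $M_0$. Injectivity follows from \eqref{univ}, and openness from invariance of domain.
\end{proof}

\begin{lemma}\label{Lfold}
\begin{enumerate}[(i)]
\item If $|\zeta|\ne1$ and $F(q,\zeta)\notin\Sigma$, then $\partial_\zeta F(q,\zeta)\ne0$.
\item Near a point of $SM$, let $F$ be an analytic function of a real analytic integral $G$ with $dG\neq0$. If $G_\theta=0$ at that point, then $XG_\theta\ne0$ and $G_{\theta\theta}\ne0$ there.
\end{enumerate}
\end{lemma}

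\begin{proof}
(i) By symmetry assume $|\zeta|<1$. The level curve is smooth near the point. As above, its projection to $M$ is topologically $u\mapsto u^k$, where $k$ is the multiplicity of the root $\zeta$. Nearby points with non-real value lie on sheets. By equicontinuity these accumulate on a continuous section of the projection through our point. This forces $k=1$.

(ii) The fields $X$, $\partial_\theta$, $[\partial_\theta,X]$ form a frame, and $XG_\theta=-[\partial_\theta,X]G$. Hence $XG_\theta\ne0$. Suppose $G_\theta$ vanishes to order $k\ge2$ in $\theta$. Let $(q(a),\theta(a))$ be the geodesic through the point, and normalize $G=0$ on it. Then
\[
G(q(a),\theta(a)+\vartheta)=c\vartheta^{k+1}+c'a\vartheta+O(|\vartheta|^{k+2}+|a||\vartheta|^2+a^2|\vartheta|),\qquad cc'\neq0 .
\]
For small $a$ of a suitable sign, this function has a non-real critical point $\vartheta$. Its critical value is asymptotic to $\frac{k}{k+1}c'a\vartheta$, so it is small and nonzero. The corresponding value of $F$ is outside $\Sigma$, contrary to (i).
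\end{proof}

\section{Real Limits of the Tori and Resonant Rays}\label{S3}

We now let the value of a sheet tend to the real axis. Let $\cS$ be the uniform closure of $\cB$. It is a compact set of sheets, in which those with non-real value are dense. A member of $\cS$ that vanishes somewhere is $M_0$, because $M_0$ is a component of its level set. So $P$ and $Y$ extend continuously to $\cS$, and \eqref{area} and \eqref{univ} apply. A sheet with $|s|<1$ everywhere is a closed surface inside a complex curve, so it belongs to $\cB$.

Call $s\in\cS$ \emph{generic} if its value is outside $\Sigma$. All but finitely many members of $\cS$ are generic.

For real $\lambda\notin\Sigma$, the set $\{F=\lambda,\ F_\theta=0\}\subset SM$ is a finite union of circles transversal to $X$, by Lemma~\ref{Lfold}(ii) with $G=F$. We call them \emph{fold circles}. They vary smoothly with $\lambda$. Near a fold point, the Morse lemma gives
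\begin{equation}\label{morse}
F=r(q)\pm\xi(q,\theta)^2,\qquad dr\ne0,\quad \xi_\theta>0 .
\end{equation}
For non-real $\lambda'$ near $\lambda$, exactly one of the two local roots of $F=\lambda'$ has $|\zeta|<1$. It converges uniformly as $\lambda'\to\lambda+i0$, and also as $\lambda'\to\lambda-i0$. Both limits contain the fold. On one side of the curve $r=\lambda$ they coincide and have $|\zeta|<1$. On the other side they are the two real roots.

All other roots are simple. Hence a limit of sheets from a given half-plane is determined by any one of its points. In particular, exactly two members of $\cS$ pass through each fold circle, one for each half-plane, and they depend continuously on $\lambda$. We call these sheets \emph{mixed}. In the interior of the real part, $F_\theta$ is positive for a limit from the upper half-plane and negative for a limit from the lower one.

\begin{lemma}\label{Ltypes}
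A generic $s\in\cS\setminus\cB$ is either mixed or everywhere real. The fold circles of a mixed sheet project to noncontractible curves in one class $\pm e$, and $Y(s)$ is a nonzero class that vanishes on $e$.
\end{lemma}

\begin{proof}
If $s$ contains no fold point, then its real part is open, closed and nonempty.

Let $s$ be mixed. Its fold circles project to disjoint simple curves that separate real regions from complex ones. Suppose one of them is contractible, and take an innermost disk. If the disk is real, the geodesic direction is a nowhere vanishing field on it. By \eqref{morse} and $XF=0$, this field is tangent to the boundary, which is impossible. If the disk is complex, then $\Im p_s$ vanishes on its boundary. Stokes' theorem gives $\int\Re p_s\wedge\Im p_s=0$ over the disk, which is also impossible.

So all the curves have the same nonzero class up to sign, and $p_s$ is real along them.
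\end{proof}

A \emph{resonant ray} is an open ray $\R_+Y(s)\subset H^1(M,\R)$ with $s$ mixed. There are finitely many, since the fold circles form finitely many families. They come in opposite pairs, by the symmetry $\zeta\mapsto-\zeta$.

\begin{lemma}\label{Lflat}
If there are no resonant rays, then $g$ is flat.
\end{lemma}

\begin{proof}
Every point of $Z$ lies on a member of $\cS$. By Lemma~\ref{Ltypes}, evaluation at any $q$ maps $\cB$ onto $\D$ minus a finite set. The transition maps then extend to automorphisms of $\D$ that fix $0$. So $|a|$ is constant in \eqref{lead}, and hence so is $\varphi$.
\end{proof}

From now on we assume that resonant rays exist. They divide $H^1(M,\R)\setminus\{0\}$ into an even number of open \emph{sectors}.

\begin{lemma}\label{Lsect}
Every sector lies in $Y(\cB)$. The inverse of $Y$ on a sector extends continuously to its two boundary rays, with values in $\cS$.
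\end{lemma}

\begin{proof}
By \eqref{univ}, all sheets over a given $y\neq0$ have the same value, so there are finitely many of them. The set $Y(\cB)$ is open and contains a neighborhood of infinity. By Lemma~\ref{Ltypes}, its boundary meets a sector in finitely many points. So it contains the rest of the sector.

At one of the missing points, or at a point of a boundary ray, the cluster set of $Y^{-1}$ is connected and finite. This gives a continuous extension. At a missing point the limit $s$ would satisfy $|s(q)|=1$ for some $q$. Evaluation at $q$ would then embed a disk in $\overline\D$ with its center on $\partial\D$, contradicting invariance of domain.
\end{proof}

In view of \eqref{univ}, we may now regard $F$ as a continuous function of $y\ne0$.

Fix a resonant ray $\rho$ and a primitive class $e$ that it annihilates. Let $S_\pm$ be the adjacent sectors, labeled so that $\pm y(e)>0$ on $S_\pm$. For $y\in\rho$, let $s^\pm(y)$ be the two limits of $Y^{-1}$. These are the only members of $\cS$ over $y$.

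\begin{prop}\label{Pchart}
The function $t=P_e$ maps $S_-\cup\rho\cup S_+$ homeomorphically onto an open subset of $\C$, and it maps $\rho$ onto a real interval. In this chart $F$ is meromorphic, and it is real on all of $\rho$.
\end{prop}

\begin{proof}
For all but finitely many $y\in\rho$, the sheets $s^\pm(y)$ are generic. By \eqref{univ}, they either coincide or share a fold circle of class $\pm e$. So they have the same period $P_e$, and by continuity this holds for every $y\in\rho$. Thus $t$ is continuous. It is injective by \eqref{univ}, and hence open.

The function $F$ is continuous in $t$ and meromorphic off the real axis, so it is meromorphic. A family of mixed sheets covers a subinterval of $\rho$, on which $F$ is real. Hence $F$ is real on all of $\rho$.
\end{proof}

Let $e'$ be independent of $e$ and put $f=P_{e'}$. As a function of $t$, it is holomorphic on each side of the real axis and continuous up to it. Its jump
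\[
J(t)=f(t+i0)-f(t-i0)
\]
is real. Away from finitely many points, $\rho$ consists of open intervals contained in $Y(\cB)$ and open intervals of mixed sheets. On the former, $J=0$. On the latter, $s^\pm$ are the two sheets through a common fold circle, and we may use $\lambda=F$ as the parameter.

Give each regular level set of $F$ in $SM$ the flow invariant measure
\[
d\mu=dA\,d\theta/|dF|=dA/|F_\theta| .
\]

\begin{lemma}\label{Ljump}
On an interval of mixed sheets, write $s^\pm=e^{i\theta^\pm}$ on the real part. Then
\begin{equation}\label{Jpos}
\Bigl|J\,\frac{dt}{d\lambda}\Bigr|=c_0\int_{\text{real part of }s^+}\bigl(1-\cos(\theta^+-\theta^-)\bigr)\,d\mu>0,
\end{equation}
where $c_0>0$ depends only on $e,e'$. Moreover, if $T$ runs over the components of $\{F=\lambda\}\cap SM$ that meet $s^+$ or $s^-$, then
\begin{equation}\label{Jbound}
\Bigl|\frac{dJ}{d\lambda}\Bigr|\le C\sum_T\mu(T),\qquad \Bigl|\frac{dt}{d\lambda}\Bigr|\le C\min_T\mu(T).
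\end{equation}
\end{lemma}

\begin{proof}
On sheets with non-real value, $\alpha=\partial_\lambda p_s=p_\theta/F_\theta$ is a closed form. By \eqref{morse}, it extends continuously in $L^1$ to generic real $\lambda$. Call the limits $\alpha^\pm$.

The form $p_{s^+}-p_{s^-}$ vanishes on the complex part. Its periods on $e,e'$ are $0,J$, while the period of $\alpha^+$ on $e$ is $dt/d\lambda$. Integrating $(p_{s^+}-p_{s^-})\wedge\alpha^+$ gives \eqref{Jpos}, because $F_\theta$ has constant sign on the real part of $s^+$. The form $\alpha^+-\alpha^-$ also vanishes on the complex part, and its $L^1$ norm gives the first bound in \eqref{Jbound}.

Each $T$ contains a fold circle $c$ of the sheets, and $t=\pm\int_cp$. By Stokes' theorem,
\begin{equation}\label{flux}
|dt/d\lambda|=\int_c|\Omega/dF| ,
\end{equation}
which is the flux of $\mu$ through $c$ under the geodesic flow. Along a geodesic, $F_\theta$ solves the Jacobi equation, so its zeros are separated by some $\tau_0>0$ depending only on $g$. The flow box over $c$ of length $\tau_0$ is therefore embedded in $T$. This gives the second bound.
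\end{proof}

The next lemma is where \eqref{Hess} is used.

\begin{lemma}\label{Lest}
Assume \eqref{Hess}. Let $t_0\in t(\rho)$, and let $\nu$ be the order of vanishing of $F-F(t_0)$ at $t_0$.
\begin{enumerate}[(i)]
\item There is $a>\nu/(\nu+1)$ such that, on each closed side of the real axis near $t_0$,
\begin{equation}\label{twosided}
c|t-t_0|\le|f(t)-f(t_0)|\le C|t-t_0|^a .
\end{equation}
\item If $J(t_0)=0$ and $J$ does not vanish identically near $t_0$, then $\nu=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the lower bound. Let $s$ be the limit sheet at $t_0$ from the chosen side. Then $\Im p_s$ is the differential of a circle valued $C^1$ function. The critical set of this function is the real part of $s$, which is subanalytic, so there are finitely many critical values. A regular level set contains a curve of class $\pm e$ in the complex part of $s$. Let $U$ be a thin annulus around it. For a sheet $b$ near $s$, the Cauchy--Schwarz inequality and \eqref{area} give
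\[
|t-t_0|^2\le C\int_U|p_b-p_s|^2\,dA\le C'\,|t-t_0|\,|f(t)-f(t_0)| .
\]

If mixed sheets do not accumulate at $t_0$, then $J=0$ near $t_0$ and $f$ is holomorphic. In that case we are done. Assume that they do accumulate, and normalize $F(t_0)=0$.

By \eqref{Hess} and the splitting lemma, near a critical point on the zero level there are transversal analytic coordinates in which
\[
F=\pm x_1^2\pm x_2^k\quad(k\ge2)\qquad\text{or}\qquad F=\pm x_1^2 .
\]
Points of the second kind form compact critical surfaces, which are components of the zero level. For small $\lambda\ne0$, there are accordingly two kinds of components $T$ of $\{F=\lambda\}$.
\begin{enumerate}[(a)]
\item $T$ lies outside fixed tubular neighborhoods of the critical surfaces. The first normal form shows that these components have total measure $O(|\lambda|^{-1/2+\delta})$ for some $\delta\in(0,1/2)$.
\item $T$ is close to a critical surface. There $F=\pm G^2$ locally, with $dG\ne0$, so $\mu(T)=O(|\lambda|^{-1/2})$. By Lemma~\ref{Lfold}(ii), the folds of $G$ are uniformly nondegenerate and uniformly transversal to $X$. So the flux \eqref{flux} through a fold circle of $T$ is comparable to $|\lambda|^{-1/2}$.
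\end{enumerate}
On the other hand, $|dt/d\lambda|$ is comparable to $|\lambda|^{1/\nu-1}$. By \eqref{Jbound} and \eqref{flux}, either $\nu=1$ and our mixed sheets meet only components of kind (a), or $\nu=2$ and they meet only components of kind (b).

In the first case, \eqref{Jbound} shows that $J$ is H\"older continuous in $t$ with exponent $\frac12+\delta$. In the second case it shows that $J$ is Lipschitz. Near $t_0$, the function $f$ differs by a holomorphic function from the Cauchy integral of a cutoff of $J$. The Plemelj--Privalov theorem now gives the upper bound in \eqref{twosided}, with $a=\frac12+\delta$ in the first case and any $a<1$ in the second.

Finally, in the second case the uniform fold of $G$ provides a piece of the real part, of area bounded below, on which $1-\cos(\theta^+-\theta^-)\ge c$ and $|F_\theta|\le C|\lambda|^{1/2}$. Then \eqref{Jpos} gives $|J|\ge c$. This proves (ii).
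\end{proof}

\section{Reflection Across a Resonant Ray}\label{S4}

Proposition~\ref{Pchart} gives a Schwarz reflection near each resonant ray. We show here that it carries one adjacent sector exactly onto the other. For a resonant ray $\rho$, let $m(\rho)$ be the outermost point of the closure of its mixed intervals. We call it the \emph{tip} of $\rho$.

\begin{prop}\label{Prefl}
Assume \eqref{Hess}. Let $\rho_0$ be a resonant ray with adjacent sectors $S_\pm$. There is an anticonformal bijection $S_+\to S_-$ that extends continuously to the boundary rays and to $\infty$. It fixes $\infty$ and every point of $\rho_0$. It sends the tip of the other boundary ray of $S_+$ to the tip of the other boundary ray of $S_-$.
\end{prop}

Here the sectors carry the conformal structure of $\cB$. Let $e_0$ be a primitive class annihilated by $\rho_0$, and put $f=P_{e_0}$. This function can serve as the function $f$ of Section~\ref{S3} for every ray other than $\pm\rho_0$.

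Consider the half-plane $y(e_0)>0$, and call $\eta=y(e_0)=\Im f$ the height. The rays cut each line of constant height into pieces. The map $f$ sends these pieces to nondegenerate horizontal intervals with disjoint interiors, which depend continuously on $\eta$. The two extreme intervals are unbounded. For large $\eta$, consecutive intervals are adjacent, so their order is the same at every height.

The images of the closed sectors therefore fill a closed subset $K$ of the upper half-plane. Its complement consists of one \emph{lens}
\[
\{\gamma_\rho^-(\eta)<\Re f<\gamma^+_\rho(\eta)\}
\]
for each resonant ray $\rho$ in our half-plane. The \emph{side curves} $\gamma_\rho^\pm$ are continuous, and those of different rays are disjoint. The width of the lens is $|J|$. By Lemma~\ref{Ljump}, it is positive on mixed intervals, and it is zero at points of $Y(\cB)$.

Write $F=\Phi(f)$. Then $\Phi$ is continuous on $K$ and meromorphic in its interior. Applying the same construction to $y(e_0)<0$, with $\bar f$ and $\bar F$, we obtain a second picture $(K',\Phi')$. Near $M_0$, the function $1/f$ is a coordinate on $\cB$, and both $f$ and $F$ are real along $\rho_0$. Hence
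\begin{equation}\label{infty}
\Phi=\Phi'\quad\text{near }\infty .
\end{equation}

Let $x$ lie on a side curve. Replace the chart $t$ of the corresponding ray by a coordinate $\tau$ in which $F-\Phi(x)=\pm\tau^\nu$. We take $\tau$ real on the ray and increasing with the height. Near $x$, the image of the adjacent closed sector is the image of a half-disk under $\tau\mapsto f$. If instead $x$ lies in the image of an open sector, we define $\tau$ and $\nu$ from $\Phi$ in the same way, and \eqref{twosided} holds trivially. Primes denote the corresponding objects in the second picture.

\begin{lemma}\label{Llocal}
\begin{enumerate}[(i)]
\item If $\Phi=\Phi'$ on a subset of $K\cap K'$ that accumulates at $x$, then $\nu=\nu'$.
\item Suppose a side curve of each picture passes through $x$, and that the two curves coincide just above $x$, or just below $x$. Suppose also that their sectors lie on the same side and that $\Phi=\Phi'$ next to the common arc. Then the two side curves, and the two sector images, coincide near $x$.
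\end{enumerate}
\end{lemma}

\begin{proof}
(i) On that subset, $|\tau|^\nu=|\tau'|^{\nu'}$. If $\nu<\nu'$, then \eqref{twosided} gives
\[
|\tau|^{\nu/\nu'}=|\tau'|\le C|f-x|\le C'|\tau|^a,\qquad a>\frac{\nu}{\nu+1}\ge\frac\nu{\nu'} .
\]
This is impossible as $\tau\to0$. The case $\nu'<\nu$ is symmetric.

(ii) By (i), $\tau'/\tau$ is a constant of modulus one next to the common arc. On the arc, $\tau$ and $\tau'$ are real and have the same sign, so $\tau'=\tau$. The maps $\tau\mapsto f$ of the two pictures agree on an open set, and therefore on the whole half-disk.
\end{proof}

\begin{lemma}\label{LK}
$K=K'$ and $\Phi=\Phi'$.
\end{lemma}

\begin{proof}
There are no lenses at large heights. Let $\eta_0\ge0$ be the least number such that $K$ and $K'$ agree at all heights greater than $\eta_0$. The part of each sector image above $\eta_0$ is connected and reaches infinity. So $\Phi=\Phi'$ above $\eta_0$, by \eqref{infty}.

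Suppose $\eta_0>0$. By continuity, $K$ and $K'$ also agree at height $\eta_0$. We claim that they agree near every point $x$ of that height. Since the lenses are bounded there, this contradicts the choice of $\eta_0$.

The claim is clear if $x\notin K$, or if no lens of either picture accumulates at $x$. Next let $x\in K$, and suppose a lens accumulates at $x$ from above. This includes the endpoints of lens intervals of positive length. That part of the lens is common to both pictures, and Lemma~\ref{Llocal}(ii) applies to each sector that reaches $x$.

The remaining case is that no lens accumulates at $x$ from above, while one does from below, say in the first picture. By Lemmas~\ref{Lest}(ii) and \ref{Llocal}(i), $\nu=\nu'=1$. The map $\tau\mapsto f$ is holomorphic on a disk slit along the negative axis, and its jump across the slit is not identically zero.

If the second picture had no lens at $x$, then $\Phi'$ would be a holomorphic coordinate at $x$. We would have $f=(\Phi')^{-1}(\Phi(x)\pm\tau)$ on an open set, and hence on the slit disk, so there would be no jump. Thus the second picture also has a lens below $x$.

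Above $\eta_0$ we have $\tau'=\pm\tau$. The sign is $+$, because the curve $\tau>0$ lies above $\eta_0$, whereas the points with $\tau'<0$ lie below it. So the two maps $\tau\mapsto f$ agree on the slit disk, and $K=K'$ near $x$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prefl}]
Every lens is nonempty. By Lemma~\ref{LK}, each side curve of one picture therefore coincides on an interval with a side curve of the other. By Lemma~\ref{Llocal}(ii), they coincide at all heights. So the two pictures have the same sector images and the same lenses.

In particular, $f(S_+)=\overline{f(S_-)}$, and complex conjugation in the chart $f$ is the required map. It preserves tips because they are the highest points of the closures of the lenses. If $\pm\rho_0$ are the only rays, it fixes both of them pointwise, by Proposition~\ref{Pchart}.
\end{proof}

\section{Construction of the Polynomial Integral}\label{S5}

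We now glue the conformal maps of the sectors and transfer the result to the fibers of $Z$.

\begin{proof}[Proof of Theorem~\ref{Ttorus}]
By Lemma~\ref{Lflat}, resonant rays exist. List them cyclically as $\rho_1,\dots,\rho_{2n}$. In a chart $P_e$, each sector is a simply connected domain whose boundary contains a free Jordan arc formed by its two rays and $\infty$. Map the sector conformally onto the upper or the lower half-plane, as the orientation requires, so that
\[
\infty\mapsto\infty,\qquad m(\rho_j)\mapsto(-1)^j
\]
for both of its boundary rays.

By Proposition~\ref{Prefl} and uniqueness of the normalized map, the maps of two adjacent sectors are reflections of each other. So they agree on the common ray. We obtain a continuous function $\Theta(y)$, defined for $y\ne0$, with the following properties:
\begin{enumerate}[(i)]
\item It is holomorphic on $\cB$, except for a pole of some order $N\ge1$ at $M_0$.
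\item It is bounded outside any neighborhood of $y=\infty$.
\item It is real on the resonant rays, and $\Im\Theta(y)\to0$ as $y\to0$.
\end{enumerate}

Fix $q\in M$, and let $\zeta\in\D$ satisfy $F_q(\zeta)\notin\Sigma$. The point $(q,\zeta)$ lies either on one curve of $\cB$, or on two mixed sheets that share a complex region and its boundary folds. In both cases $y=Y(s)$ is the same for all $s\in\cS$ through the point. By compactness of $\cS$, it depends continuously on $\zeta$. Put $\Theta(q,\zeta)=\Theta(y)$.

This function is continuous off a finite set. It is holomorphic off the analytic arcs where $F_q$ is real, and it is bounded away from $\zeta=0$. So it is holomorphic on $\D\setminus\{0\}$, with a pole of order $N$ at $0$.

As $\zeta$ tends to the unit circle, all limits of the corresponding sheets lie outside $\cB$. By Lemma~\ref{Lsect} and \eqref{univ}, they lie over the rays or over $0$. So $\Im\Theta\to0$ by (iii). By the reflection principle, $\Theta(q,\cdot)$ is a Laurent polynomial of degree $N$ that is real on the unit circle.

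Near a point where $F$ is non-real and outside $\Sigma$, the function $\Theta$ is a holomorphic function of $F$. Interpolating at $2N+1$ such points of a fiber shows that the coefficients of $\Theta$ are real analytic in $q$. It also follows that $\Xi\Theta=0$ on an open set, and hence everywhere. Thus $\Theta$ is a polynomial integral.

On one sector, write $F=R(\Theta)$. The function $R$ is meromorphic in a half-plane and approaches $\RP^1$ at the boundary. So $(R-i)/(R+i)$ is a quotient of finite Blaschke products, and $R$ is a real rational function. By analyticity, $F=R(\Theta)$ everywhere.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{Clow}]
Let $F$ have degree at most $m\le2$. Each $F_q$ is a nonconstant rational function of $\zeta^2$ of degree at most $m$. So $F_\theta$ and $F_{\theta\theta}$ never vanish together, and \eqref{Hess} holds.

A flat metric has linear integrals. If $g$ is not flat, then $F=R(\Theta)$, and comparing degrees in $\zeta$ gives $N\deg R\le m$. This proves the first claim. For $m=1$ it gives $N=\deg R=1$. Then $\Theta$ is even in $\zeta$, because $F$ is, and this contradicts $N=1$.
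\end{proof}

\section{Examples on the Sphere}\label{S6}

We first recall the correspondence of LeBrun and Mason. On $\CP^2$, put $Q=z_1^2+z_2^2+z_3^2$ and
\[
\Upsilon=Q^{-3/2}\,(z_1\,dz_2\wedge dz_3+z_2\,dz_3\wedge dz_1+z_3\,dz_1\wedge dz_2).
\]
This form is defined up to sign off the conic $Q=0$. For a metric on $S^2$, let $\mathcal D$ be the closed unit disk bundle modulo $\zeta\mapsto-\zeta$. It has fiber coordinate $\zeta^2$, and its interior carries the complex structure described in Section~\ref{S2}.

The following is proved in \cite{LM1}; see also \cite{LM2}. Let $L\subset\CP^2$ be a smooth surface that is sufficiently $C^\infty$-close to $\RP^2$ and on which $\Im\Upsilon$ vanishes. Then there are a smooth Zoll metric on $S^2$ and a smooth map $\Psi:\mathcal D\to\CP^2$ such that:
\begin{enumerate}[(i)]
\item $\Psi$ maps the interior of $\mathcal D$ biholomorphically onto $\CP^2\setminus L$;
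\item $\Psi$ maps the zero section onto the conic $Q=0$;
\item $\Psi$ maps $\partial\mathcal D$ onto $L$, and identifies $L$ with the space of unoriented geodesics.
\end{enumerate}

\begin{prop}\label{Psphere}
Let $R=R_1/R_2$, where $R_1,R_2$ are real ternary forms of degree $2k$ and $R_2$ is positive on $\R^3\setminus\{0\}$. Assume that $R$ restricts to a nonconstant function on the conic $Q=0$. Then there is a smooth Zoll metric on $S^2$ for which $R\circ\Psi$ is a rational integral of degree at most $2k$ with positive denominator, and which has no polynomial integral.
\end{prop}

\begin{proof}
Choose a closed annulus $\mathcal A\subset\RP^2$ foliated by regular level circles of $R$. Near $\mathcal A$, fix a branch of $\Upsilon$ that is real on $\mathcal A$, and define a holomorphic vector field $W$ by $\iota_W\Upsilon=dR$. Let $h$ be a smooth function that is positive on an interval $(\lambda_1,\lambda_2)$ and zero elsewhere, where $[\lambda_1,\lambda_2]$ lies in the interior of $R(\mathcal A)$. Define $L$ by replacing $\mathcal A$ with its image under
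\[
\kappa(x)=\exp\bigl(i\varepsilon\,h(R(x))\,W\bigr)x .
\]
For small $\varepsilon>0$, the surface $L$ is $C^\infty$-close to $\RP^2$. The flow of $W$ preserves $R$ and $\Upsilon$. Hence $R$ is real on $L$, and
\[
\kappa^*\Upsilon=\Upsilon+i\varepsilon\,d(h\circ R)\wedge dR=\Upsilon\quad\text{on }\mathcal A .
\]
So $\Im\Upsilon$ vanishes on $L$, and we obtain a Zoll metric and a map $\Psi$.

By (iii), $F=R\circ\Psi$ is a smooth nonconstant real integral. We check that it is rational. The function $R_2/Q^k$ has positive real part on $L$, and by (i) and (ii) each fiber of $\mathcal D$ meets the conic once. By the argument principle, each fiber meets the curve $R_2=0$ in $k$ points $\zeta^2=a_1,\dots,a_k$, counted with multiplicity. Their symmetric functions depend smoothly on the base point. On $|\zeta|=1$, the function
\[
B=\prod_{j=1}^k(\zeta^2-a_j)(\zeta^{-2}-\bar a_j)
\]
is a positive form of degree $2k$ in $p$, independent of the isothermal chart. The product $A=BF$ is real on the boundary of each fiber. Inside, it is holomorphic except for a pole of order at most $k$ at $\zeta^2=0$. By reflection, $A$ is also a form of degree $2k$.

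Suppose now that there is a polynomial integral. Its even and odd parts are both invariant. After squaring if necessary, we obtain a nonconstant even one. It is a Laurent polynomial in $\zeta^2$ annihilated by $\Xi$, so by (i) it defines a meromorphic function $G$ on $\CP^2\setminus L$. This function has poles only on the conic, and it is continuous up to $L$ and real on $L$. Surfaces of real codimension two are removable for bounded holomorphic functions. So $G$ is a nonconstant rational function on $\CP^2$, and its polar set is the conic.

Near a point of $\mathcal A$ with $R=\lambda_1$, choose holomorphic coordinates $(R,u)$ that are real on $\RP^2$ and satisfy $W=\partial_u$. In them, $L$ is given by $\Im R=0$ and $\Im u=\varepsilon h(R)$. For fixed real $u_0$, the real analytic function
\[
E(\lambda,v)=\Im G(\lambda,u_0+iv)
\]
vanishes on the curve $v=\varepsilon h(\lambda)$.

If $E\not\equiv0$, write $E=v^jE_1$ with $E_1(\lambda,0)\not\equiv0$. Then $E_1(\lambda,0)=O(h(\lambda))$ as $\lambda\downarrow\lambda_1$. This is impossible, because $h$ vanishes to infinite order at $\lambda_1$. So $E\equiv0$ for every $u_0$. It follows that $\partial_uG=0$, and hence that $dG\wedge dR=0$ on $\CP^2$.

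Near a general point of the conic, $1/G$ is a unit times a power of a defining function of the conic. The relation $d(1/G)\wedge dR=0$ then forces $R$ to be constant on the conic, contrary to our assumption.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tsphere}]
Apply Proposition~\ref{Psphere} to
\[
R=\frac{z_1^2+2z_2^2+3z_3^2}{z_1^2+z_2^2+2z_3^2}.
\]
No nonzero linear combination of the numerator and the denominator is a multiple of $Q$. So $R$ is nonconstant on the conic.
\end{proof}

\end{document}
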